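# Homomorphisms between Weyl modules beyond hooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maliakas and Stergiopoulou classified the homomorphisms from an arbitrary Weyl module for $GL_n$ to $\Delta(\mu)$ when $\mu$ is a hook. We give the complete classification for all $\mu=(a,2^b,1^c)$ in odd characteristic, and for $\mu$ of arbitrary shape in characteristic $p\ge\mu_2+\ell(\mu)$. In both cases the source and the first row of $\mu$ are unrestricted. We also prove, in every characteristic, a theorem that removes the first row of $\mu$ without assuming that the two first rows are equal.

## 1. Introduction

Let $\mathbb F$ be an infinite field of characteristic $p>0$. For partitions $\lambda,\mu$ of $r$, put
$$H(\lambda,\mu)=\operatorname{Hom}_{GL_n(\mathbb F)}(\Delta(\lambda),\Delta(\mu)).$$
This space is independent of $n\ge\max(\ell(\lambda),\ell(\mu))$, where $\ell$ counts nonzero parts. We take $n$ large and pad partitions with zeros. Throughout, $\tau=(\mu_2,\mu_3,\dots)$, and $\equiv$ means congruence modulo $p$.

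Write $(x)_p$ for the largest power of $p$ dividing $x$. A sequence $(\nu_1,\dots,\nu_q)$ of nonnegative integers is **James** if $\nu_{i+1}<(\nu_i+1)_p$ for all $i<q$.

### Previous results

For arbitrary $\lambda$, James determined $H(\lambda,(r))$: it is one-dimensional if $\lambda$ is James and zero otherwise [Jam, 24.4]. Hooks $\mu$ were treated by Loubert for $p>2$ [Lo], and by Maliakas and Stergiopoulou for all $p$ [MS1, Theorem 3.1]. The later papers [H, FH] study hooks for quiver Hecke algebras.

Beyond hooks, the closest results that I know are the following.

- All homomorphisms for $GL_3$ are classified, by Cox and Parker for $p>2$ [CoP] and by Maliakas and Stergiopoulou for $p=2$ [MS3]. These spaces have dimension at most one.
- Evangelou [E] determined $H((a,b,1^d),(a+d,b))$ for all $p$.
- Sufficient conditions for nonvanishing are given in [CP, MS2, EMS]. For Hecke algebras over $\mathbb C$, Lyle [Ly1] treats two-part $\mu$ with $\mu_2\le\lambda_1$.
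- Row removal [FL, K] deletes the first rows when $\lambda_1=\mu_1$.

In general $\dim H(\lambda,\mu)$ is unbounded [D, Ly2].

### New results

The first theorem extends the hook classification, for odd $p$, from $\mu_2\le1$ to $\mu_2\le2$. Write $\xi\to\kappa$ if, for some $x,m,j\ge0$,
$$\xi=(2^x,1^m),\qquad \kappa=(2^{x+j},1^{m-2j}),\qquad (m-j,j)\text{ is James}.$$
Let $\pi^-$ denote a partition $\pi$ without its first row.

**Theorem A.** *Let $p$ be odd, $\mu_2\le2$ and $\lambda_1,\mu_1\ge2$. Put*
$$q=\max(1,\#\{i:\lambda_i\ge3\}),\qquad s=\lambda_q+1,\qquad \pi=(\lambda_{q+1},\lambda_{q+2},\dots)=(2^x,1^m).$$
*Let $\sigma=(\sigma_1,\dots,\sigma_{q-1})$, where $\sigma_i$ is the least nonnegative residue of $\lambda_i+1$ modulo $p$. Then $\dim H(\lambda,\mu)\le1$, with equality exactly when the following three conditions hold.*

**(Head)** *Either $\sigma=(2^{q-1})$ and $\tau=(\sigma,\kappa)$ for a partition $\kappa$; or $q\ge2$, $\sigma_{q-1}\le1$ and $(\sigma,1^k)\to\tau$ for some $k\ge0$, in which case we put $\kappa=(1^k)$.*

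**(Tail)** *Let $\alpha\ge\beta\ge0$ be the column lengths of $\kappa$, and let $d=|\pi|-|\kappa|$. One of the following holds:*

- *(a) $d=0$ and $\pi\to\kappa$.*
- *(b) $d=1$, $x=0$, $\pi^-\to\kappa$ and $s\equiv1-m$.*
- *(c) $d=1$, $x\ge1$, the numbers $A=\alpha-x$ and $B=\beta+1-x$ are nonnegative, $\binom{A+t}{t}\equiv0$ for $2\le t\le B$, and $s\equiv1-\beta-(A+1)B$.*
- *(d) $d=2$, $x\ge1$, $\pi^-\to\kappa$, $s\equiv-\alpha\equiv-\beta$, and either $\pi^-\ne\kappa$ or $\alpha=\beta$.*
- *(e) $\pi=(2,1^m)$, $\kappa=(1^m)$, $s\equiv1$ and $m\equiv-2$.*
- *(f) $d\ge3$, $p=3$, $\alpha\le1$, $\pi$ is James and $s\equiv|\kappa|$.*

**(Link)** *Either $q=1$, or $(\lambda_1-\sigma_1,\dots,\lambda_{q-1}-\sigma_{q-1},\lambda_q-w)$ is James. Here $w=\sigma_{q-1}$, except that $w=1$ when $\sigma_{q-1}=2$ and (b) holds with $\beta=0$.*

The excluded cases are known. If $\mu=(1^r)$, only $\lambda=\mu$ gives a nonzero map. The case $\lambda=(1^r)$ follows from James's theorem and the duality $H(\lambda,\mu)\cong H(\mu',\lambda')$, where primes denote transposes [AB, Theorem 7.7].

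By the same duality, Theorem A determines, for odd $p$, **all homomorphisms from $\Delta(a,b,1^d)$ to an arbitrary Weyl module**. The result of [E] concerns one target.

**Theorem B.** *Let $\ell(\mu)\ge2$ and $p\ge\mu_2+\ell(\mu)$. Put $q=\max(1,\#\{i:\lambda_i>\mu_2\})$. Then $\dim H(\lambda,\mu)\le1$, with equality exactly when both of the following hold.*

1. *There is at most one $j>q$ with $\lambda_j\ne\mu_j$, and any such $j$ satisfies $\lambda_j>\mu_j$ and $\lambda_q-q\equiv\mu_j-j$.*
2. *Either $q=1$, or $(\lambda_1-\mu_2,\dots,\lambda_{q-1}-\mu_q,\ \lambda_q-\mu_q)$ is James.*

The bound on $p$ involves neither $\mu_1$ nor $\lambda$.

**Theorem C.** *Let $p$ be arbitrary, let $\mu_2\ge1$, and let $P$ be the least power of $p$ exceeding $\mu_2$. Suppose $q\ge2$ and $\lambda_q\ge\mu_2+P/p$. For $i<q$, let $\sigma_i$ be the least nonnegative residue of $\lambda_i+1$ modulo $P$, and put*
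$$\lambda^\flat=(\sigma_1,\dots,\sigma_{q-1},\lambda_{q+1},\lambda_{q+2},\dots).$$
*Assume that $\lambda_{q+1}=0$ or $|\lambda^\flat|\le|\tau|$. If $\lambda^\flat$ is a partition of $|\tau|$ and $(\lambda_1-\sigma_1,\dots,\lambda_{q-1}-\sigma_{q-1},\lambda_q-\sigma_{q-1})$ is James, then*
$$H(\lambda,\mu)\cong H(\lambda^\flat,\tau).$$
*Otherwise $H(\lambda,\mu)=0$.*

Theorem C applies with $q=\ell(\lambda)\ge2$ whenever every nonzero part of $\lambda$ is at least $2\mu_2$. For such $\lambda$, it determines $H(\lambda,\mu)$ completely in each of these further cases:

- $\mu=(a,b,1^d)$, for all $p$, by [MS1];
- $\mu_2\le3$, for all $p$, by duality and [CoP, MS3];
- $\mu_3\le2$, for odd $p$, by Theorem A.

For odd $p$ we have $H(\lambda,\mu)\cong\operatorname{Hom}_{\mathfrak S_r}(S^\mu,S^\lambda)$ [CL, Theorem 3.7], so the results also hold for Specht modules. The case $p=\mu_2=2$ is settled here only when Theorem C applies.

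**Method.** If $\lambda_1\ge\mu_2$, the first row of a semistandard tableau of shape $\mu$ and weight $\lambda$ imposes no column condition on the remaining entries. This is used in [Ly1, MS2]. We give a coordinate-free version, which produces a model of the weight space for *each* $q$ with $\lambda_q\ge\mu_2$. A good choice of $q$ diagonalises the equations coming from the long rows of $\lambda$.

## 2. Standard facts

Let $V$ have basis $e_1,\dots,e_n$. Let $E_{ij}^{(t)}$ be the divided powers of the operator $E_{ij}:e_j\mapsto e_i$. A vector is *singular* if it is killed by all $E_{ij}^{(t)}$ with $i<j$ and $t\ge1$. It suffices to check $j=i+1$. On the divided power algebra $DV$, put $\partial_ie^{(\gamma)}=e^{(\gamma-\varepsilon_i)}$. Terms with a negative exponent are zero.

**(F1)** $\operatorname{Hom}(\Delta(\lambda),M)$ is the space of singular vectors of weight $\lambda$ in $M$ [Jan, II.2.13]. If a nonzero vector of weight $\eta$ is killed by $E_{ij}^{(t)}$ for all $t\ge1$, then $\eta_i\ge\eta_j$. In a polynomial module, a vector of weight $\eta$ with $\eta_j<p$ is killed by all $E_{ij}^{(t)}$ as soon as it is killed by $E_{ij}$.

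**(F2)** The least $t\ge1$ with $\binom{x+t}{t}\not\equiv0$ is $(x+1)_p$ [Jam, 22.5]. Thus $e^{(\nu)}\in DV$ is singular exactly when $\nu$ is James.

**(F3)** Write $\theta_{ia}$ for the standard generators of $\Lambda(V\otimes\mathbb F^c)$. If $\kappa_1\le c$, then $\Delta(\kappa)$ is the space of $GL_c$-singular vectors of $GL_c$-weight $\kappa'$ in this algebra. This is the dual of the presentation of Schur modules in [ABW, II.2.16].

**(F4)** Take $c=2$, and write $X_{ab}$ for the operators of $GL_2$. By (F3) with the two groups interchanged, the $GL(V)$-singular vectors of weight $(2^x,1^m)$ form the $GL_2$-module $\det^x\otimes D^m\mathbb F^2$. It has basis
$$[A,B]=\theta_{11}\theta_{12}\cdots\theta_{x1}\theta_{x2}\sum\theta_{x+1,a_1}\cdots\theta_{x+m,a_m}\qquad(A+B=m),$$
where the sum is over words $a_1\cdots a_m$ with $A$ ones and $B$ twos. We have
$$X_{12}^{(t)}[A,B]=\tbinom{A+t}{t}[A+t,B-t],\qquad X_{21}[A,B]=(B+1)[A-1,B+1].$$
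Consequently, if $\kappa_1\le2$, then $\Delta(\kappa)$ has a nonzero singular vector of weight $\xi$ exactly when $\xi\to\kappa$. That vector is unique up to a scalar.

## 3. A model for the weight spaces

Fix $c\ge1$ with $\mu_2\le c\le\mu_1$, and put $M=\Delta(\mu)$. Apply (F3) with $\mu_1$ columns. The last $\mu_1-c$ columns have length one, and the conditions between them say that the corresponding tensor is symmetric. Hence $M$ consists of the elements of
$$D^{\mu_1-c}V\otimes\Lambda(V\otimes\mathbb F^c)$$
that are $GL_c$-singular of weight $\tau'+(1^c)$ and are killed by $\delta_c$, where $\delta_a=\sum_i\partial_i\theta_{ia}$. Such elements are killed by every $\delta_a$, since $[X_{ac},\delta_c]=\delta_a$.

Put
$$g=\sum_ie_i,\qquad g_a=\sum_i\theta_{ia},\qquad \omega=g_1\cdots g_c,\qquad \bar V=V/\mathbb Fg.$$
Let $T\subseteq\Lambda(\bar V\otimes\mathbb F^c)$ be the Weyl module of shape $\tau$ for $GL(\bar V)$. The formula
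$$\Phi(v)=g^{(\mu_1-c)}\otimes\omega v$$
is independent of the lift of $v$. It defines a map $\Phi:T\to M$ that is equivariant for the stabiliser of $g$. For a weight $\xi$, let $\varphi_\xi(v)$ be the $\xi$-component of $\Phi(v)$.

Each index $q$ gives an ordered basis $(e_i)_{i\ne q}$ of $\bar V$. We call $q$ the *pivot*. This basis determines weight spaces $T_\eta$, where $\eta=(\eta_i)_{i\ne q}$ and $0\le\eta_i\le c$. Write $G_{ij}^{(t)}$ for the divided power operators on $T$ in this basis. The notation $\eta\le\xi$ means $\eta_i\le\xi_i$ for all $i\ne q$. The map $\varphi_\xi$ does not depend on the pivot.

**Lemma 1.** *If $|\xi|=r$ and $\xi_q\ge c$, then $\varphi_\xi$ maps $\bigoplus_{\eta\le\xi}T_\eta$ isomorphically onto $M_\xi$, and kills every other $T_\eta$.*

*Proof.* Let $J$ be the ideal of $\Lambda=\Lambda(V\otimes\mathbb F^c)$ spanned by the monomials whose weight exceeds $\xi$ in some coordinate. Send a monomial $z$ of weight $\zeta$ to $e^{(\xi-\zeta)}\otimes z$. This identifies $\Lambda/J$ with $(DV\otimes\Lambda)_\xi$, equivariantly for $GL_c$. The operator $\delta_a$ becomes multiplication by $g_a$, and $\varphi_\xi(v)$ becomes $\omega v$.

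Since $\xi_q\ge c$, the ideal $J$ is generated by monomials in the subalgebra $\Lambda'$ generated by the $\theta_{ia}$ with $i\ne q$. Therefore
$$\Lambda/J=\Lambda(g_1,\dots,g_c)\otimes\Lambda'/(J\cap\Lambda').$$
The common kernel of the $g_a$ is $\omega\otimes\Lambda'/(J\cap\Lambda')$. Now take $GL_c$-singular vectors of weight $\tau'+(1^c)$, noting that $\omega$ spans the determinant representation. ∎

We next compute the action of $E_{ij}^{(t)}$. Let $u(z)$ be the root element $e_j\mapsto e_j+ze_i$, and let $h(z)$ scale $e_i$ by $1+z$. Then $\rho(z)=h(z)^{-1}u(z)$ fixes $g$, so
$$u(z)\Phi(v)=h(z)\Phi(\rho(z)v).$$
Put $\lambda(t)=\lambda+t(\varepsilon_i-\varepsilon_j)$. Taking the component of weight $\lambda(t)$ and then the coefficient of $z^t$ gives
$$E_{ij}^{(t)}\varphi_\lambda(v)=[z^t]\,(1+z)^{\lambda_i+t}\varphi_{\lambda(t)}(\rho(z)v).\tag{1}$$
Here $\rho(z)$ sends $e_i$ to $\frac1{1+z}e_i$, sends $e_j$ to $e_j+\frac z{1+z}e_i$, and fixes the other $e_l$. In $\bar V$ we have $e_q=-\sum_{l\ne q}e_l$. Thus, for $v\in T_\eta$ with $\eta\le\lambda$, and for $i,j\ne q$,
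$$E_{iq}^{(t)}\varphi_\lambda(v)=\binom{\lambda_i-\eta_i+t}{t}\varphi_{\lambda(t)}(v),\tag{2}$$
$$E_{ij}^{(t)}\varphi_\lambda(v)=\sum_{k=0}^t\binom{\lambda_i-\eta_i+t-k}{t-k}\varphi_{\lambda(t)}(G_{ij}^{(k)}v),\tag{3}$$
$$E_{qj}\varphi_\lambda(v)=\varphi_{\lambda(1)}\Big((\lambda_q+1)v-\sum_{l\ne q}G_{lj}v\Big).\tag{4}$$
In each formula, $\lambda(t)$ refers to the root of the operator on the left.

Fix a pivot $q$ with $\lambda_q\ge c$. Put $V'=\langle e_j:j>q\rangle$ and $\pi=(\lambda_{q+1},\dots)$. For $\sigma=(\sigma_1,\dots,\sigma_{q-1})$, let $T[\sigma]$ be the space of $v\in T$ such that

- $v$ has degree $\sigma_i$ in $e_i$ for each $i<q$, and
- $G_{ij}^{(t)}v=0$ whenever $i<q$, $j>i$, $j\ne q$ and $t\ge1$.

This is a $GL(V')$-module, equal to $T$ if $q=1$. Put $\nu_i=\lambda_i-\sigma_i$ and $d=|\sigma|+|\pi|-|\tau|$.

**Lemma 2.** *Let $q\ge2$, and let $0\ne v\in T[\sigma]$ have only components of weight $\le\lambda$. There is an integer $w(v)$ with $\sigma_{q-1}-d\le w(v)\le\sigma_{q-1}$ and the following properties.*

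1. *For $t\ge1$, we have $\varphi_{\lambda+t(\varepsilon_{q-1}-\varepsilon_q)}(v)\ne0$ exactly when $t\le\lambda_q-w(v)$.*
2. *All $E_{i,i+1}^{(t)}$ with $i<q$ and $t\ge1$ kill $\varphi_\lambda(v)$ exactly when $(\nu_1,\dots,\nu_{q-1},\lambda_q-w(v))$ is James.*
3. *Suppose $d=1$, and let $v_j$ be the component of $v$ of $GL(V')$-weight $\pi-\varepsilon_j$. Then $w(v)=\sigma_{q-1}$ exactly when $\sum_{j>q}G_{j,q-1}v_j=0$.*

*Proof.* For part 1, use Lemma 1 with pivot $q-1$. Let $b\in GL(\bar V)$ send $e_{q-1}$ to $-e_q=\sum_{l\ne q}e_l$ and fix $e_l$ for $l\ne q-1,q$. Up to a sign, $b$ carries the basis for pivot $q$ to the basis for pivot $q-1$.

Consider the nonzero components of $b^{-1}v$ whose degree in $e_l$ is at most $\lambda_l$ for all $l\ne q-1,q$. Define $w(v)$ to be the least degree in $e_{q-1}$ among them. Lemma 1 then gives part 1.

The element $b^{-1}$ is the product of the commuting root elements $e_{q-1}\mapsto e_{q-1}-e_l$, for $l\ne q-1,q$. Those with $l<q-1$ fix $v$. Hence
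$$b^{-1}v=\prod_{j>q}\Big(\sum_k(-1)^kG_{j,q-1}^{(k)}\Big)v.$$
The part of degree $\sigma_{q-1}-k$ in $e_{q-1}$ has degree $|\pi|-d+k$ in $V'$, and for $k=0$ it is $v$. This proves the bounds on $w(v)$. If $d=1$, the only relevant component with $k=1$ is $-\sum_jG_{j,q-1}v_j$, which proves part 3.

Finally, for $i<q$, formulas (2) and (3) give
$$E_{i,i+1}^{(t)}\varphi_\lambda(v)=\binom{\nu_i+t}{t}\varphi_{\lambda(t)}(v).$$
For $i<q-1$, Lemma 1 shows that $\varphi_{\lambda(t)}(v)\ne0$ exactly when $t\le\nu_{i+1}$. Part 2 now follows from part 1 and (F2). ∎

## 4. Proof of Theorem C

Take $c=\mu_2$ and pivot $q$. Write a singular vector of weight $\lambda$ as $\varphi_\lambda(v)$, where $v=\sum_{\eta\le\lambda}v_\eta$.

Let $i<q$ and $1\le t\le P/p$. Lemma 1 applies to $\lambda+t(\varepsilon_i-\varepsilon_q)$ with the same pivot. By (2), every $\eta$ with $v_\eta\ne0$ satisfies $\binom{\lambda_i-\eta_i+t}{t}\equiv0$. By (F2), $P$ divides $\lambda_i+1-\eta_i$. Since $0\le\eta_i\le c<P$, we get $\eta_i=\sigma_i$.

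Also $|\eta|=|\tau|$, and $\eta_j\le\lambda_j$ for $j>q$. The hypothesis therefore forces $\eta=\lambda^\flat$.

The vectors $G_{ij}^{(k)}v$ in (3) have distinct weights, and the one with $k=t$ has weight $\le\lambda(t)$. Lemma 1 gives $G_{ij}^{(t)}v=0$ for $i<j$. So $v$ is singular in $T$, of weight $\lambda^\flat$.

Conversely, let $v\ne0$ be singular in $T$ of weight $\lambda^\flat$. Then $\lambda^\flat$ is a partition of $|\tau|$, and $\sigma_i\le c\le\lambda_i$ for $i<q$. Thus $\varphi_\lambda(v)\ne0$. We test the operators $E_{i,i+1}^{(t)}$ with $t\ge1$.

- For $i>q$, formula (3) gives $\varphi_{\lambda(t)}(v)$. This vanishes because $v$ has degree $\lambda_{i+1}$ in $e_{i+1}$.
- For $i=q$, factor $\rho(z)$ on $\bar V$ as $\rho'\rho''$. Here $\rho'\in GL(V')$, and $\rho''$ is the unitriangular map $e_{q+1}\mapsto e_{q+1}-\frac z{1+z}\sum_{l<q}e_l$. Since $\rho''$ fixes $v$, the vector $\rho(z)v$ has degree $|\pi|$ in $V'$. It is killed by $\varphi_{\lambda(t)}$, so (1) vanishes.
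- For $i<q$, Lemma 2 with $d=0$ gives exactly the stated James condition, which does not depend on $v$.

So $\varphi_\lambda$ gives the required isomorphism when the conditions hold, and $H(\lambda,\mu)=0$ otherwise. ∎

## 5. Reduction to the short rows when $c<p$

Let $Y$ be a homogeneous polynomial $GL(V')$-module, with operators $G_{ij}$, and let $d=|\pi|-\deg Y$. Define $Z_s(\pi,Y)$ to be the space of singular vectors $y\in D^dV'\otimes Y$ of weight $\pi$ such that
$$C_jy:=s\,\partial_jy-\sum_l\partial_lG_{lj}y=0\quad\text{for all }j.\tag{5}$$
The indices run over the basis of $V'$. The space is zero if $d<0$, and (5) is empty if $d=0$.

For $d\ge1$, embed $D^dV'\otimes Y$ in $D^{d-1}V'\otimes V'\otimes Y$. Then (5) says $\Omega y=sy$, where $\Omega=\sum E_{jl}\otimes G_{lj}$ is the usual Casimir operator on the last two factors. This operator is equivariant. It acts by $k$ on $D^{k+1}V'\subseteq V'\otimes D^kV'$, and by $-k$ on $\Lambda^{k+1}V'\subseteq V'\otimes\Lambda^kV'$.

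**Proposition 3.** *Suppose $c<p$ and $c\le\lambda_1$. Put $q=\max(1,\#\{i:\lambda_i>c\})$ and $s=\lambda_q+1$. For $i<q$, let $\sigma_i$ be the least nonnegative residue of $\lambda_i+1$ modulo $p$.*

1. *The vectors in $M_\lambda$ killed by all $E_{ij}$ with $i<j$ form a space isomorphic to $Z_s(\pi,T[\sigma])$.*
2. *A nonzero vector $\varphi_\lambda(v)$ of this space, written as in Lemma 1, is singular exactly when $q=1$ or $(\nu_1,\dots,\nu_{q-1},\lambda_q-w(v))$ is James.*
3. *In part 2 one may replace $w(v)$ by $\sigma_{q-1}$, unless $d>0$ and $\lambda_q\equiv f$ for some integer $f$ with $\pi_1\le f<\sigma_{q-1}$.*

*Proof.* Write $v=\sum_{\eta\le\lambda}v_\eta$. By (2), the equations for $E_{iq}$ with $i<q$ say that $\eta_i=\sigma_i$ whenever $v_\eta\ne0$. Given this, we have $\nu_i+1\equiv0$. By (3) and (F1), the remaining equations with $i<q$ say that $v\in T[\sigma]$.

Let $\eta^+$ be the restriction of $\eta$ to indices greater than $q$, and put
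$$y=\sum_\eta e^{(\pi-\eta^+)}\otimes v_\eta.$$
By (3), the equations with $q<i<j$ say $E_{ij}y=0$. Since $\pi_1<p$, they say that $y$ is singular. By (4), the equations with $i=q$ are (5). This proves part 1.

For $i\ge q$ we have $\lambda_{i+1}<p$, so the higher divided powers of $E_{i,i+1}$ impose no further condition. Part 2 follows from Lemma 2.

For part 3, let $t=(\nu_{q-1}+1)_p$, which is a multiple of $p$. The two James conditions can differ only if
$$\lambda_q-\sigma_{q-1}<t\le\lambda_q-w(v).$$
In that case $d>0$, and $E_{q-1,q}^{(t)}\varphi_\lambda(v)\ne0$ by (2), (F2) and Lemma 2. This vector is killed by $E_{q,q+1}$, because
$$E_{q,q+1}E_{q-1,q}^{(t)}=E_{q-1,q}^{(t)}E_{q,q+1}-E_{q-1,q}^{(t-1)}E_{q-1,q+1}.$$
By (F1), $\lambda_q-t\ge\pi_1$. Take $f=\lambda_q-t$. ∎

When computing $Z_s$ below, we renumber the basis of $V'$ as $e_1,e_2,\dots$.

## 6. Proof of Theorem B

Take $c=\mu_2$. Every partition contained in $(c,\tau)$ has hook lengths at most $c+\ell(\mu)-1<p$. It is therefore a $p$-core, and its Weyl module is simple by the linkage principle. The singular vectors of such a module are the multiples of its highest weight vector.

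We use the following observation. If $y=\sum e^{(\gamma)}\otimes y_\gamma$ is singular, and $\gamma$ is lexicographically least with $y_\gamma\ne0$, then $y_\gamma$ is singular. Indeed, raising operators increase exponents lexicographically.

Applied to $M\subseteq DV\otimes\Delta(c,\tau)$, this shows that $H(\lambda,\mu)=0$ if $\lambda_1<c$. Condition 1 also fails in that case, since $q=1$ and $\lambda_2<\mu_2$. So we assume $\lambda_1\ge c$ and apply Proposition 3.

By Smith's theorem [Jan, II.2.11], the fixed points of the unipotent radical of a standard parabolic subgroup on a simple module form the simple Levi module of the same highest weight. Thus $T[\sigma]=0$ unless $\sigma=(\mu_2,\dots,\mu_q)$. In that case $T[\sigma]=\Delta(\kappa)$, where $\kappa=(\mu_{q+1},\dots)$.

**Necessary conditions on $\pi$.** Let $0\ne y\in Z_s(\pi,\Delta(\kappa))$. Its least exponent must be $\gamma=\pi-\kappa$, and $y_\gamma$ is a highest weight vector. Hence $\dim Z_s\le1$.

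Suppose $\gamma_j>0$. The coefficient of $e^{(\gamma-\varepsilon_j)}$ in (5) gives
$$s\,y_\gamma=\sum_lG_{lj}\,y_{\gamma-\varepsilon_j+\varepsilon_l}.$$
The terms with $l>j$ vanish by minimality of $\gamma$. The term with $l=j$ is $\kappa_jy_\gamma$. For $l<j$, the equation $E_{lj}y=0$ shows that the term is $-(\gamma_l+1)y_\gamma$. Thus, in the ground field,
$$s=\kappa_j-\sum_{l<j}(\gamma_l+1).\tag{6}$$

Suppose $i<j$ are consecutive elements of the support of $\gamma$. By (6), $p$ divides the positive integer $\pi_i-\kappa_j+j-i$. Either $j=i+1$, or $\kappa_{j-1}=\pi_{j-1}>0$. In both cases $j-i\le\ell(\mu)-1$. So the integer is at most $c+\ell(\mu)-1<p$, a contradiction.

Therefore either $\pi=\kappa$, or $\pi=\kappa+d\varepsilon_i$ with $d>0$ and $s\equiv\kappa_i-i+1$. This is condition 1, with $j=q+i$.

**Existence.** If $\pi=\kappa$, then clearly $Z_s\ne0$. Let $\pi=\kappa+d\varepsilon_i$ with $d>0$, and work first over $\mathbb Q$. By Pieri's rule, $\Delta(\pi)$ occurs once in $V'^{\otimes d}\otimes\Delta(\kappa)$, and this copy lies in $D^dV'\otimes\Delta(\kappa)$. So $\Omega$ acts on it by a scalar, which is $\kappa_i-i+1$ by (6). Scale its highest weight vector to be primitive in the standard integral form, and reduce modulo $p$. If $s\equiv\kappa_i-i+1$, we obtain a nonzero element of $Z_s$.

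**The James condition.** The exception in Proposition 3(3) would give $f-\kappa_i+i\equiv0$ with $\kappa_i<\pi_1\le f<c$ and $i\le\ell(\mu)$. But then $0<f-\kappa_i+i<p$, which is impossible. So the remaining condition is condition 2.

Finally, condition 2 itself implies $\sigma_i=\mu_{i+1}$ for $i<q$. Its entries are positive, so it forces $\lambda_i-\mu_{i+1}\equiv-1$. ∎

## 7. Proof of Theorem A

We apply Proposition 3 with $c=2$.

### 7.1. The head

We claim that $T[\sigma]\cong\Delta(\kappa)$ if (Head) holds, and that $T[\sigma]=0$ otherwise. This is clear for $q=1$.

Let $q\ge2$. By (F1), every weight $\eta$ of $T[\sigma]$ satisfies $2\ge\sigma_1\ge\dots\ge\sigma_{q-1}\ge\eta_j$ for $j>q$. So there are only two cases to consider.

Suppose $\sigma=(2^{q-1})$. The elements of $\Lambda(\bar V\otimes\mathbb F^2)$ with these degrees form the space $\prod_{i<q}\theta_{i1}\theta_{i2}\cdot\Lambda(V'\otimes\mathbb F^2)$. They are killed by every $G_{ij}$ with $i<q$ and $j>i$. The claim follows from (F3).

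Suppose $\sigma_{q-1}\le1$. Every composition factor of $T[\sigma]$ is then $\Lambda^kV'$, where $k=|\tau|-|\sigma|$. Simple modules have no self-extensions [Jan, II.2.12], so $T[\sigma]$ is a direct sum of copies of $\Lambda^kV'$. Their number is the dimension of the space of singular vectors of weight $(\sigma,1^k)$ in $T$. The claim follows from (F4).

### 7.2. The tail

**Lemma 4.** *Let $p$ be odd, and let $\pi,\kappa$ have at most two columns. Then $Z_s(\pi,\Delta(\kappa))$ is one-dimensional in cases (a)–(f), and zero otherwise.*

*Proof.* The case $d<0$ is trivial, and $d=0$ is (F4). Let $d\ge1$.

**The case $x=0$.** A singular vector $y$ of weight $(1^m)$ comes from a map out of $\Lambda^mV'$. It is therefore alternating under permutations of $1,\dots,m$. If $d\ge2$, each term $e^{(\gamma)}\otimes y_\gamma$ is fixed by a transposition within the support of $\gamma$, so $y=0$.

If $d=1$, then $y$ is determined by its coefficient of $e_1$, which is singular in the remaining variables. Hence the singular vectors are exactly
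$$y=\sum_j(-1)^{j-1}e_j\otimes\psi(e_1\wedge\dots\widehat{e_j}\dots\wedge e_m),\qquad \psi\in\operatorname{Hom}_{GL(V')}(\Lambda^{m-1}V',\Delta(\kappa)).\tag{7}$$
They satisfy $\Omega y=(1-m)y$. With (F4), this gives (b).

**The equations for $x\ge1$.** Work in $DV'\otimes\Lambda(V'\otimes\mathbb F^2)$. Let $\iota_{ja}$ be the odd derivation dual to $\theta_{ja}$. Then
$$G_{ij}=\sum_a\theta_{ia}\iota_{ja},\qquad X_{ab}=\sum_j\theta_{ja}\iota_{jb},\qquad E_{ij}=e_i\partial_j+G_{ij}.$$
A vector of weight $\pi$ has the form
$$y=e_1^{(2)}u_0+e_1(\theta_{11}u_1+\theta_{12}u_2)+\theta_{11}\theta_{12}u_3.$$
The $u_k$ involve only indices $j\ge2$ and have weight $\pi^-$. Their divided power degrees are $d-2$, $d-1$, $d-1$ and $d$.

The vector $y$ is singular exactly when the $u_k$ are singular in those variables and $E_{1j}y=0$ for all $j\ge2$. Expanding the latter equations gives
$$3\partial_ju_0=0,\qquad 2\partial_ju_a=-\iota_{ja}u_0\ \ (a=1,2),\qquad \partial_ju_3=\iota_{j1}u_2-\iota_{j2}u_1.\tag{8}$$

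By (F3), $y$ lies in $DV'\otimes\Delta(\kappa)$ exactly when it is $GL_2$-singular of weight $(\alpha,\beta)$. Then $u_0$ is $GL_2$-singular of that weight. The vectors $u_1$ and $u_2$ have weights $(\alpha-1,\beta)$ and $(\alpha,\beta-1)$. The $GL_2$-singularity of the middle term is equivalent to
$$X_{12}u_1=-u_2,\qquad X_{12}^{(t)}u_1=0\quad(t\ge2).\tag{9}$$

If $y$ is singular, then so is $\sum e_j\otimes C_jy$, by equivariance of $\Omega$. Applying $E_{1j}$ gives $C_jy=-E_{1j}C_1y$. So (5) is equivalent to $C_1y=0$. Expanding this equation gives
$$su_0=\delta_1u_1+\delta_2u_2,\qquad (s-1)u_1=\delta_2u_3,\qquad (s-1)u_2=-\delta_1u_3.$$
By (8), $\delta_bu_a=-\frac12X_{ba}u_0$ and $\delta_bu_3=X_{b1}u_2-X_{b2}u_1$ for $a,b\in\{1,2\}$. Using (9), condition (5) becomes
$$(2s+\alpha+\beta)u_0=0,\qquad (s-1+\beta)u_1=X_{21}u_2,\qquad (s+\alpha)u_2=0.\tag{10}$$

Put $L_a=\sum_{j\ge2}e_j\iota_{ja}$. We use the basis in (F4) for the weight $\pi^-=(2^{x-1},1^m)$.

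**The case $d=1$.** Here $u_0=0$, and (8) says $u_3=L_1u_2-L_2u_1$. So any two singular vectors $u_1,u_2$ extend uniquely to a singular $y$. By uniqueness, $y$ is $GL_2$-singular exactly when its middle term is.

By (9), $y$ is determined by $u_1$. By its weight, $u_1$ is a multiple of $[A,B]$, with $A,B$ as in (c). A nonzero solution therefore requires $A,B\ge0$.

Take $u_1=[A,B]$. Then (9) says that $u_2=-(A+1)[A+1,B-1]$ and $\binom{A+t}{t}\equiv0$ for $2\le t\le B$. The second equation in (10) says $s\equiv1-\beta-(A+1)B$.

The third equation is then automatic. If $B=0$, then $u_2=0$. Otherwise
$$(s+\alpha)(A+1)\equiv(A+1)(A+2)(1-B),$$
which vanishes for $B=1$, and also for $B\ge2$ by the condition at $t=2$. This gives (c).

**The case $d=2$.** Equations (8) have the unique solution
$$u_a=-\tfrac12L_au_0\ \ (a=1,2),\qquad u_3=-\tfrac12L_1L_2u_0.$$
These vectors are singular when $u_0$ is. By uniqueness, $y$ is $GL_2$-singular exactly when $u_0$ is. So a nonzero singular $y\in D^2V'\otimes\Delta(\kappa)$ exists exactly when $\pi^-\to\kappa$. Up to a scalar, we then have $u_0=[m-j,j]$, where $m-2j=\alpha-\beta$.

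Since $X_{21}L_2=L_2X_{21}-L_1$, equations (10) become
$$2s+\alpha+\beta\equiv0,\qquad (s+\beta)L_1u_0=L_2X_{21}u_0,\qquad (s+\alpha)L_2u_0=0.$$
The operator $L_a$ is injective on the elements of the exterior algebra having a given positive degree in the $\theta_{ja}$.

Suppose $\beta>0$. The equations say that $s\equiv-\alpha\equiv-\beta$ and $X_{21}u_0=0$. If $j=0$, the last condition means $m=0$, that is, $\alpha=\beta$. If $j>0$, the James condition gives $m-j\equiv-1$. Together with $\alpha\equiv\beta$ this gives $j\equiv-1$, so $X_{21}u_0=0$ automatically. This is (d).

Suppose $\beta=0$. Then $\pi^-=\kappa=(1^m)$, and we have $L_2u_0=0$ and $L_2X_{21}u_0=L_1u_0$. For $m=0$, the equations say $s\equiv0$, which is (d). For $m>0$, they say $s\equiv1$ and $m\equiv-2$, which is (e).

**The case $d\ge3$.** Let $0\ne y\in D^dV'\otimes\Delta(\kappa)$ be singular of weight $\pi$. By (8), $u_0$ determines $y$, so $u_0\ne0$. Since $u_0$ has positive divided power degree, (8) forces $p=3$.

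Again by (8), $\partial_i\iota_{j1}u_0$ is symmetric in $i,j$. Thus $\partial_i\iota_{l1}\iota_{j1}u_0$ is symmetric in $i,j$ and antisymmetric in $j,l$, so it vanishes. Hence $\alpha\le1$, and $\Delta(\kappa)=D^{|\kappa|}V'$.

The same symmetry shows that $u_0\in D^{d-2}V'\otimes D^{|\kappa|}V'$ is a fully symmetric tensor. It is therefore a multiple of the divided power monomial of weight $\pi^-$. So $y$ is unique up to a scalar, and $\pi^-$ is James by (F2). Since $p=3$ and $\pi_1=2$, the partition $\pi$ is James.

Conversely, if $\pi$ is James, then $e^{(\pi)}\in D^{|\pi|}V'\subseteq D^dV'\otimes D^{|\kappa|}V'$ is singular and has $\Omega$-eigenvalue $|\kappa|$. This gives (f). ∎

### 7.3. The link

By Proposition 3, Section 7.1 and Lemma 4, it remains to show that (Link) agrees with the condition involving $w(v)$. Assume (Head), (Tail) and $q\ge2$.

The exception in Proposition 3(3) requires $1\le\pi_1\le f<\sigma_{q-1}\le2$. So it occurs only in case (b), with $\sigma_{q-1}=2$ and $\lambda_q\equiv1$. When $\lambda_q\not\equiv1$, the values $w=1$ and $w=2$ give the same James condition, because $p$ divides $(\nu_{q-1}+1)_p$. Thus (Link) is correct outside the exception.

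In the exceptional case $s\equiv2$. Hence $m\equiv-1$ and $\alpha+\beta=m-1\equiv-2$. Write the vector (7) as $\sum e_j\otimes y_j$.

By Section 7.1, $v_j$ is $y_j$ multiplied by the $q-1$ full rows. The operator in Lemma 2(3) replaces one of the two factors of the last full row by $\theta_{j1}$ or $\theta_{j2}$. Therefore $w(v)=2$ exactly when
$$\sum_j\theta_{j1}y_j=\sum_j\theta_{j2}y_j=0,$$
and $w(v)=1$ otherwise.

By (F4), we may take $y_j$ to be $(-1)^{j-1}[\alpha,\beta]$, formed on the indices $\{1,\dots,m\}\setminus\{j\}$. The two sums are then
$$(\alpha+1)[\alpha+1,\beta]\qquad\text{and}\qquad(\beta+1)[\alpha,\beta+1].$$
If $\beta=0$, the second is nonzero, so $w(v)=1$. If $\beta>0$, then $\pi^-\to\kappa$ gives $\alpha\equiv-1$, and hence $\beta\equiv-1$. Both sums vanish, so $w(v)=2$. These are the values prescribed in (Link), and Theorem A is proved. ∎
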